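\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ll}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\hd}{\to_{\mathrm{h}}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\kp}{\mathtt{k}}
\newcommand{\ins}{\mathtt{i}}
\newcommand{\del}{\mathtt{d}}
\newcommand{\Inc}{\mathrm{Inc}}
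\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{The word problem for the Bluebird and the Mockingbird is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bluebird $\B$ and the Mockingbird $\M$ are the basic combinators with rules
$\B xyz \to x(yz)$ and $\M x \to xx$. We show that no algorithm decides whether two closed
terms on $\B$ and $\M$ are convertible. This holds for weak conversion, for
$\beta\eta$-conversion, and for every relation in between. It remains true when $\M$ is
replaced by the Lark, the Warbler, or the Starling. Composition and duplication therefore
suffice for undecidability, without permutation or cancellation. In particular, a subset of
Curry's combinators $\B$, $\C$, $\I$, $\K$, $\W$ has an undecidable word problem exactly when
it contains $\B$ and $\W$. The proof stores an integer as a number of arguments and simulates
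a Fractran program by a single increasing quadratic map.
\end{abstract}

\noindent\textbf{Keywords:} Combinatory logic; Rewrite systems; Word problem; Undecidability;
$\lambda$-calculus; Fractran.

\section*{Introduction}
A fragment of combinatory logic is given by finitely many basic combinators, each with one
rewrite rule. In his work on the Mockingbird lattices, Giraudo~\cite{Gir22} recalls the two
standard decision problems about a fragment: \textbf{(a)} the word problem, which asks
whether two terms have a common reduct, and \textbf{(b)} the strong normalization problem.
Since Church~\cite{Chu36}, both are known to be undecidable for fragments that can express
the $\lambda$-calculus. For weaker fragments, the task of locating the boundary of
decidability for \textbf{(a)} was put forward by Statman~\cite{Sta00}.

A rule can compose, duplicate, permute, or cancel its arguments~\cite{CF58}. Without
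duplication, all rewrite sequences are finite and the word problem is decidable. It is also
decidable for each of four classical duplicating birds of Smullyan~\cite{Smu85} taken alone.
These are the Mockingbird $\M$, whose conversion classes are finite lattices~\cite{Gir22},
the Lark $\Ll$~\cite{Sta89,SWB93}, the Warbler $\W$~\cite{SWB93}, and, according to a recent
preprint~\cite{S26} answering a question of Barendregt from 1975, the Starling $\Ss$. A
natural next step is to add the Bluebird $\B$, which only composes functions. The pair
$\{\B,\M\}$ is the one with which Smullyan introduces his birds. It is still very weak:
Imamura~\cite{Ima26} has recently proved that it contains no fixed-point combinator.

We prove that adding $\B$ to any one of $\M$, $\Ll$, $\W$, $\Ss$ makes the word problem
$\Sigma^0_1$-complete (Theorem~\ref{thm:main}). The same instances work for $\beta$- and
$\beta\eta$-conversion. We know of no earlier undecidability result for the word problem of
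any of these four fragments. As a consequence, we settle the word problem for every subset of
$\{\B,\C,\I,\K,\M,\T,\W\}$ (Theorem~\ref{thm:classification}).

These fragments can neither discard nor exchange two arguments, so the usual encodings of
Booleans and pairs are unavailable. We instead store an integer as the \emph{number} of
arguments preceding two marked arguments $\vp$ and $\vy$, and a computation halts when $\vp$
gets applied to $\vy$. The maps that we compute in this way are strictly increasing, which
prevents a direct simulation of Conway's Fractran~\cite{Con87}. Two observations overcome
this. First, self-application produces loops whose $n$-th round has length about $n$, and
this yields squaring. Such a loop occurs in Statman's term $\B\M(\B(\B\M)\B)$~\cite{Sta93},
whose unfolding is computed in~\cite{Ima26}; ours is a variant with two parameters. Second,
adding a suitable term $\kappa x^2$ to a Fractran step makes it increasing without changing
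the prime exponents that matter.

Section~\ref{sec:cls} sets up the four systems and isolates the three properties of them that
we use. Section~\ref{sec:actions} explains how combinators act on numbers of arguments, and
Section~\ref{sec:fractran} simulates Fractran. Section~\ref{sec:conversion} translates
halting into convertibility and proves the two theorems. Some open questions close the paper.

\medskip\noindent
\textit{General notations and conventions.}
We write $[s]$ for $\{1,\dots,s\}$. The symbol $\bot$ stands for halting, and any arithmetic
operation or map applied to $\bot$ returns $\bot$. For a relation $\to$, we denote by $\to^+$
its transitive closure and by $\to^*$ its reflexive and transitive closure.

\section{Combinatory logic systems} \label{sec:cls}
We follow the terminology of~\cite{Gir22}. \emph{Terms} are built by application, which
associates to the left, from variables and from the \emph{basic combinators} of a finite
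alphabet $\G$. A \emph{combinator} is a term without variables. A \emph{combinatory logic
system} (CLS) gives each $\X \in \G$ one rule $\X x_1 \dots x_n \to t_\X$, where $t_\X$ is
built from $x_1,\dots,x_n$ only. We need the rules
\begin{align*}
  \B xyz &\to x(yz), & \M x &\to xx, & \Ll xy &\to x(yy), \\
  \W xy &\to xyy, & \Ss xyz &\to xz(yz), & \C xyz &\to xzy, \\
  \I x &\to x, & \K xy &\to x, & \T xy &\to yx.
\end{align*}
We write $t \Leq t'$ if $t$ rewrites into $t'$ by finitely many applications of rules to
subterms, and $\equiv$ for the equivalence relation generated by $\Leq$. Every CLS is
confluent~\cite{Ter03}, so $t \equiv t'$ if and only if $t$ and $t'$ have a common upper
bound for $\Leq$. The \emph{word problem} asks whether two given combinators satisfy
$t \equiv t'$. A term is also read as a $\lambda$-term, by replacing each $\X$ with
$\lambda x_1 \dots x_n. t_\X$. Then $t \equiv t'$ implies $t =_\beta t'$, and hence
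$t =_{\beta\eta} t'$.

A \emph{head step} is a rewriting
\[
  \X s_1 \dots s_n a_1 \dots a_m \hd t_\X[s_1,\dots,s_n]\, a_1 \dots a_m, \qquad m \geq 0.
\]
If $t \hd t'$, then $ta \hd t'a$. We set $f \circ g := \B fg$, so that
$(f \circ g)x \hd f(gx)$. We also set $f^{\circ 1} := f$ and
$f^{\circ (n+1)} := f \circ f^{\circ n}$.

Fix $\D \in \{\M,\Ll,\W,\Ss\}$. Unless stated otherwise, all terms are on $\{\B,\D\}$. The
following table defines combinators $A$, $P_1$, $P_2$ and, for any combinators $F$ and $G$, a
combinator $Y_{F,G}$.
\[
\begin{array}{c|c|c|c|c}
  \D & A & Y_{F,G} & P_1 & P_2 \\ \hline
  \M & \M & \B(\B F\M)(\B G) & \B\B\M & \B\B\B \\
  \Ll & \Ll(\Ll\B) & \B(\Ll F)(\B G) & \Ll\B & \B\B\B \\
  \W & \W & \B(\W(\B F))(\B G) & \W(\B\B) & \B\B\B \\
  \Ss & \Ss(\Ss\B\B)\B & \Ss(\B F)(\B G) & \Ss(\B\B)\B & \B\B(\B\B\B)
\end{array}
\]

\begin{Proposition} \label{prop:basic}
The following properties hold.
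\begin{enumerate}
  \item[(i)] For any $e \geq 2$ and any combinators $x, a_1, \dots, a_e$, there are
  combinators $b_1,\dots,b_{e+1}$ such that $A x a_1 \dots a_e \hd^* x b_1 \dots b_{e+1}$.
  \item[(ii)] Let $F$ and $G$ be combinators, and let $(F_j)_{j \geq 0}$ be the sequence
  \[
    F,\ G,\ F,\ G,\ G,\ F,\ G,\ G,\ G,\ F,\ \dots
  \]
  There are combinators $\Theta_j$, $j \geq 0$, such that $\Theta_j \hd^+ F_j \Theta_{j+1}$.
  \item[(iii)] We have $P_1 \B \equiv P_2 \B$. The combinators $\B$, $P_1$, $P_2$ have
  pairwise distinct $\beta\eta$-normal forms, and none of these has a proper closed subterm.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) This is immediate for $\M$ and $\W$. For $\Ll$ and $\Ss$, we have
\begin{gather*}
  \Ll(\Ll\B)x a_1 a_2 \hd \Ll\B(xx) a_1 a_2 \hd \B(xx(xx)) a_1 a_2 \hd x\,x\,(xx)\,(a_1a_2), \\
  \Ss(\Ss\B\B)\B x \hd \Ss\B\B x(\B x) \hd \B x(\B x)(\B x) \hd x\,(\B x(\B x)).
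\end{gather*}

(ii) Set $z_0 := Y_{F,G}$ and $z_{n+1} := \B G z_n$. For any combinator $z$,
\begin{equation} \label{equ:unfold}
  z_{n+1} z \hd G(z_n z).
\end{equation}
If $\D = \M$, then $z_0 z_n \hd^+ F(\M z_{n+1})$, and $\M z_{n+1} \hd z_{n+1} z_{n+1}$. If
$\D$ is $\Ll$ or $\W$, then $z_0 z_n \hd^+ F(z_{n+1} z_{n+1})$. In these three cases, start
from $\Theta_0 := z_0 z_0$, and take each time as next combinator the displayed argument of
$F$ or $G$. From $z_n z_n$, we get $n$ times $G$ by~\eqref{equ:unfold}, then $F$, and we
continue from $z_{n+1} z_{n+1}$. If $\D = \Ss$, then $z_0 z_n \hd^+ F(z_n z_{n+1})$, and we
start from $\Theta_0 := z_0 z_1$. From $z_n z_{n+1}$, we get $n$ times $G$, then $F$, and we
continue from $z_{n+1} z_{n+2}$.

(iii) If $\D \neq \Ss$, both $P_1\B$ and $P_2\B$ rewrite into $\B(\B\B)$, and the normal
forms of $P_1$ and $P_2$ are $\lambda vab. vv(ab)$ and $\lambda vabc. v(abc)$. If $\D = \Ss$,
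both rewrite into $\B(\B(\B\B))$, and the normal forms are
$\lambda vab. v(\lambda cd. v(cd))(ab)$ and $\lambda vabcd. v(abcd)$.
\end{proof}

\section{Computing with numbers of arguments} \label{sec:actions}
Let $\vp$ and $\vy$ be two variables. For a combinator $H$, we want to know whether $\vp$
ever gets applied to $\vy$ when $H\vp\vy$ is rewritten. The two relevant rewritings are
\begin{equation} \label{equ:marker}
  \B(\B c)H'\vp\vy \hd \B c(H'\vp)\vy \hd c(H'\vp\vy)
  \qquad \text{and} \qquad
  \B c\,\vp\vy \hd c(\vp\vy).
\end{equation}
This motivates the following definition. There is a \emph{move} $H \mv H'$ between two
combinators if either $H \hd H'$, or $H = \B(\B c)H'$ for some combinator $c$. We say that
$H$ \emph{halts} if $H \mv^* \B c$ for some combinator $c$, and that $H$ \emph{diverges} if
an infinite sequence of moves starts from $H$.

Let $k$ be a combinator and $e, e' \in \N$. We write $k : e \mapsto e'$ if, for all
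combinators $x, a_1, \dots, a_e$, there are combinators $b_1,\dots,b_{e'}$ such that
\[
  k\, x\, a_1 \dots a_e \mv^* x\, b_1 \dots b_{e'}.
\]
We write $k : e \mapsto \bot$ if $k x a_1 \dots a_e$ halts for all combinators
$x, a_1, \dots, a_e$. By Proposition~\ref{prop:basic}(i), $A : e \mapsto e+1$ for $e \geq 2$.

\begin{Proposition} \label{prop:rules}
Let $k$, $k'$, $l$ be combinators, $e \in \N$, and $e', e'' \in \N \cup \{\bot\}$.
\begin{enumerate}
  \item[(i)] If $k \hd^* k'$ and $k' : e \mapsto e'$, then $k : e \mapsto e'$.
  \item[(ii)] If $k : e \mapsto \bot$, then $k \circ l : e \mapsto \bot$. If
  $k : e \mapsto e'$ with $e' \in \N$ and $l : e' \mapsto e''$, then
  $k \circ l : e \mapsto e''$.
  \item[(iii)] If $k : e \mapsto e'$, then $\B k : e+1 \mapsto e'+1$.
  \item[(iv)] We have $\B(\B k) : 0 \mapsto 0$ and $\B : 0 \mapsto \bot$. For $e \geq 2$, we
  have $\B : e \mapsto e-1$.
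\end{enumerate}
\end{Proposition}

\begin{proof}
Head steps are stable under appending arguments, which gives (i). For (ii), use the step
$\B k l x a_1 \dots a_e \hd k (lx) a_1 \dots a_e$, and apply the hypothesis on $k$ with $lx$
in place of $x$. For (iii), use $\B k x a_0 a_1 \dots a_e \hd k (x a_0) a_1 \dots a_e$ in the
same way. For (iv), note that $\B(\B k)x \mv x$, that $\B x$ halts, and that
$\B x a_1 a_2 \hd x(a_1 a_2)$.
\end{proof}

We encode $n \in \N$ by $4n+2$ arguments. Thus, for $n' \in \N \cup \{\bot\}$, we say that
$k$ \emph{sends} $n$ to $n'$ if $k : 4n+2 \mapsto 4n'+2$. A combinator \emph{realizes} a map
$f$, from a subset of $\N$ to $\N \cup \{\bot\}$, if it sends each $n$ of this subset to
$f(n)$. By Proposition~\ref{prop:rules}(ii), realizable maps are closed under composition;
in $k \circ l$, the combinator $k$ acts first. Set
\[
  \Inc := A^{\circ 4}, \qquad
  \Dec := (\B(\B\B)) \circ \B^{\circ 3}, \qquad
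  \Sh := \B^{\circ 4}.
\]

\begin{Proposition} \label{prop:elementary}
For any $n \in \N$, $\Inc$ sends $n$ to $n+1$, and $\Dec$ sends $n+1$ to $n$ and $0$ to
$\bot$. For any combinator $k$, $\Sh\, k$ sends $0$ to $0$, and it sends $n+1$ to $n'+1$
whenever $k$ sends $n$ to $n'$.
\end{Proposition}

\begin{proof}
We use Proposition~\ref{prop:rules}. The claim on $\Inc$ follows from (ii). By (iii) and
(iv), we have $\B(\B\B) : 2 \mapsto \bot$, and $\B(\B\B) : e \mapsto e-1$ for $e \geq 4$. By
(ii) and (iv), $\B^{\circ 3} : e \mapsto e-3$ for $e \geq 4$. This gives the claim on $\Dec$.

Finally, $\B^{\circ (m+1)} k \hd \B(\B^{\circ m} k)$ for $m \geq 1$. In particular
$\B^{\circ 2} k : 0 \mapsto 0$ by (iv), and two uses of (i) and (iii) give
$\Sh\, k : 2 \mapsto 2$. If $k : e \mapsto e'$, four such uses give
$\Sh\, k : e+4 \mapsto e'+4$.
\end{proof}

A \emph{script} is an infinite word on the letters $\kp$ (keep), $\ins$ (insert), and $\del$
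(delete) having infinitely many letters different from $\ins$. A script $w$ defines a map
$f_w : \N \to \N \cup \{\bot\}$ as follows. Consider the $(n+1)$-st letter of $w$ different
from $\ins$. If it is $\del$, then $f_w(n) := \bot$. If it is $\kp$, then $f_w(n)$ is the
number of letters different from $\del$ that precede it. Equivalently,
\begin{equation} \label{equ:script}
\begin{gathered}
  f_{\kp w}(0) = 0, \qquad f_{\kp w}(n+1) = f_w(n) + 1, \qquad f_{\ins w}(n) = f_w(n) + 1, \\
  f_{\del w}(0) = \bot, \qquad f_{\del w}(n+1) = f_w(n).
\end{gathered}
\end{equation}
For instance, $\kp\ins\kp\ins\cdots$ doubles every integer, while $\kp\del\kp\del\cdots$
halves the even integers and sends the odd ones to $\bot$.

\begin{Proposition} \label{prop:scripts}
Let $u$ and $v$ be nonempty finite words on $\{\kp,\ins,\del\}$, where $u$ has a letter
different from $\ins$, and let $w := u\, v\, u\, v^2\, u\, v^3 \cdots$. Then $f_w$ is
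realizable.
\end{Proposition}

\begin{proof}
Associate combinators with nonempty words by
\[
  \langle \kp \rangle := \Sh, \qquad
  \langle \ins \rangle := (\B\,\Inc) \circ \Sh, \qquad
  \langle \del \rangle := \B\,\Dec,
\]
and by $\langle a u' \rangle := \langle a \rangle \circ \langle u' \rangle$ for a letter $a$
and a nonempty word $u'$. Apply Proposition~\ref{prop:basic}(ii) to $F := \langle u \rangle$
and $G := \langle v \rangle$. Since
$\langle a u' \rangle \Theta \hd \langle a \rangle (\langle u' \rangle \Theta)$, the
resulting sequence can be refined letter by letter. Writing $w = w_0 w_1 \cdots$, we obtain
combinators $\Phi_j$ such that $\Phi_j \hd^* \langle w_j \rangle \Phi_{j+1}$. Hence
\[
  \Phi_j \hd^*
  \begin{cases}
    \Sh\, \Phi_{j+1} & \text{if } w_j = \kp, \\
    \Inc \circ (\Sh\, \Phi_{j+1}) & \text{if } w_j = \ins, \\
    \Dec \circ \Phi_{j+1} & \text{if } w_j = \del.
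  \end{cases}
\]
We claim that $\Phi_j$ sends $n$ to $f_{w_j w_{j+1} \cdots}(n)$ for all $j$ and $n$. We argue
by induction on the position, in $w_j w_{j+1} \cdots$, of the $(n+1)$-st letter different
from $\ins$. If this is the first position, then $n = 0$ and $w_j \neq \ins$, and
Proposition~\ref{prop:elementary} gives the claim whatever $\Phi_{j+1}$ is. Otherwise, the
induction hypothesis applies to $\Phi_{j+1}$, with argument $n$ if $w_j = \ins$ and $n-1$ if
not. Propositions~\ref{prop:rules} and~\ref{prop:elementary} then give exactly the value
prescribed by~\eqref{equ:script}. So $\Phi_0$ realizes $f_w$.
\end{proof}

\section{Simulation of Fractran programs} \label{sec:fractran}
A map $f : \N \to \N \cup \{\bot\}$ is a \emph{periodic embedding} of \emph{type} $(m, m')$,
where $m, m' \geq 1$, if it is strictly increasing on $\{n : f(n) \neq \bot\}$, if
$f(n+m) = f(n) + m'$ for all $n$, and if $f(n) < m'$ whenever $n < m$ and $f(n) \neq \bot$.

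\begin{Proposition} \label{prop:maps}
Every periodic embedding is realizable, and so is the map $n \mapsto n^2$ on positive
integers.
\end{Proposition}

\begin{proof}
Let $f$ be a periodic embedding of type $(m,m')$, and let $n_1 < \dots < n_r$ be the integers
$n < m$ such that $f(n) \neq \bot$. Choose a word $u$ with $r$ letters $\kp$, $m - r$ letters
$\del$, and $m' - r$ letters $\ins$, whose $j$-th letter $\kp$ is preceded by exactly
$n_j - j + 1$ letters $\del$ and $f(n_j) - j + 1$ letters $\ins$. This is possible because
these two sequences are nonnegative, nondecreasing, and bounded by $m - r$ and $m' - r$
respectively. Then $f = f_{uuu\cdots}$, and Proposition~\ref{prop:scripts} applies with
$v := u$.

Now take $u := \kp$ and $v := \ins\ins$ in Proposition~\ref{prop:scripts}. The $(n+1)$-st
letter $\kp$ of $w$ is preceded by $n$ letters $\kp$ and by $2(1 + \dots + n)$ letters
$\ins$. Hence $f_w(n) = (n+1)^2 - 1$, and it remains to let $\Dec$ act before and $\Inc$
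after.
\end{proof}

A \emph{Fractran program} is a list $a_1/b_1, \dots, a_s/b_s$ of positive fractions in lowest
terms. For $x \in \N$, let $j(x)$ be the least $j \in [s]$ such that $b_j$ divides $x$, if
there is one. On a positive integer $x$, the program repeatedly replaces $x$ with
$a_{j(x)} x / b_{j(x)}$, and it \emph{terminates} when $j(x)$ is undefined. These programs
simulate register machines, so there is one for which the set of terminating inputs is
$\Sigma^0_1$-complete~\cite{Con87,Min67}.

\begin{Theorem} \label{thm:simulation}
For any Fractran program, there is a computable family $(H_x)_{x \geq 1}$ of combinators such
that $H_x$ halts if the program terminates on $x$, and $H_x$ diverges otherwise.
\end{Theorem}

\begin{proof}
Let $q := a_1 b_1 \cdots a_s b_s$. Call two positive integers \emph{similar} if every prime
divisor of $q$ has the same exponent in both. The program uses the same fractions on similar
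inputs. Choose a prime $\ell > s$ that does not divide $q$. By the Chinese remainder theorem,
there are positive integers $m_j$, $j \in [s]$, such that
\[
  m_j \equiv 1 \pmod{q}
  \qquad \text{and} \qquad
  a_j m_j \equiv (2 + j\ell)\, b_j \pmod{\ell^2}.
\]
Let $c_j$ be the positive integer $q a_j m_j / b_j$. Choose a multiple $\kappa$ of $q^2$ such
that $\kappa \equiv -1 \pmod{\ell^2}$ and $\kappa > c_j^2$ for all $j$. For $x \geq 1$, set
$g(x) := \bot$ if $j(x)$ is undefined. Otherwise set, with $j := j(x)$,
\begin{equation} \label{equ:quadratic}
  g(x) := \kappa x^2 + \frac{c_j x}{q}
  = \frac{a_j x}{b_j} \Bigl( m_j + \frac{\kappa}{a_j}\, b_j x \Bigr).
\end{equation}
The last factor is congruent to $1$ modulo $q$, so $g(x)$ is similar to $a_j x / b_j$. Hence
the program terminates on $x$ if and only if the orbit of $x$ under $g$ reaches $\bot$.

Let $X$ be the set of positive integers congruent to $1$ modulo $\ell$. If $x \in X$ and
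$j = j(x)$ is defined, then
\begin{equation} \label{equ:tag}
  g(x) \equiv -x^2 + (2 + j\ell)x = 1 - (x-1)^2 + j\ell x \equiv 1 + j\ell \pmod{\ell^2}.
\end{equation}
Thus $g(x) \in X$, and the residue of $g(x)$ records which fraction has been used.

We now show that the restriction of $g$ to $X$ is realizable. Set
$f_1(x) := 2\kappa q x + c_{j(x)}$ if $j(x)$ is defined, and $f_1(x) := \bot$ otherwise.
Since $j(x)$ depends only on $x$ modulo $q$, and since $0 < c_j < 2\kappa q$, the map $f_1$ is
a periodic embedding of type $(q, 2\kappa q^2)$. Next, set
\[
  f_2(4\kappa q^2 z + c_j^2) := z
  \qquad \text{for $j \in [s]$ and $z \in \N$ with } z \equiv 1 + j\ell \pmod{\ell^2},
\]
and let $f_2$ be $\bot$ elsewhere. Since $c_j^2 < 4\kappa q^2$, the integer $z$ is the
quotient of the argument by $4\kappa q^2$, so $f_2$ is well defined and nondecreasing where
it differs from $\bot$. Since $\ell > s$, the integer $z$ determines $j$, so $f_2$ is
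strictly increasing there. It is therefore a periodic embedding of type
$(4\kappa q^2 \ell^2, \ell^2)$. For $x \in X$ with $j = j(x)$ defined, we have
\[
  f_1(x)^2 = 4\kappa^2 q^2 x^2 + 4\kappa q c_j x + c_j^2 = 4\kappa q^2 g(x) + c_j^2.
\]
Together with~\eqref{equ:tag}, this shows that $g(x) = f_2(f_1(x)^2)$ for all $x \in X$,
including when $g(x) = \bot$. By Proposition~\ref{prop:maps}, some combinator $k$ realizes
$g$ on $X$.

Apply Proposition~\ref{prop:basic}(ii) with $F = G = k$, so that
$\Theta_i \hd^+ k \Theta_{i+1}$ for all $i$. Let $x \in X$, and consider $\Theta_i$ applied to
any $4x+2$ combinators. If $g(x) = \bot$, this combinator halts. Otherwise it leads, in at
least one move, to $\Theta_{i+1}$ applied to $4g(x)+2$ combinators.

Finally, given $x \geq 1$, compute an element $\hat x$ of $X$ similar to $x$. To do so,
remove from $x$ the prime factors not dividing $q$, and multiply by a suitable integer
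congruent to $1$ modulo $q$. Then $H_x := \Theta_0 \B \B \cdots \B$, with $4\hat x + 2$
arguments, has the required property.
\end{proof}

\section{Undecidability of the word problem} \label{sec:conversion}
We now compare the two combinators $H P_1 \B$ and $H P_2 \B$.

\begin{Proposition} \label{prop:halts}
If $H$ halts, then $H P_1 \B \equiv H P_2 \B$.
\end{Proposition}

\begin{proof}
By~\eqref{equ:marker} and by induction on the number of moves, there are combinators
$c_1,\dots,c_r$ such that $H\vp\vy \Leq c_1(c_2(\cdots c_r(\vp\vy) \cdots))$. Substitute $P_1$
or $P_2$ for $\vp$, and $\B$ for $\vy$, and use Proposition~\ref{prop:basic}(iii).
\end{proof}

For the divergent case, we work in the $\lambda$-calculus, with the usual conventions on
bound variables~\cite{Bar84}. Terms on $\{\B,\D\}$ are \emph{$\lambda I$-terms}, meaning that
each abstraction binds at least one occurrence.

We use L\'evy's labeled $\lambda$-calculus~\cite{Lev76,Lev78}. Once a $\lambda$-term has been
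labeled, all $\beta$-reductions from it lift to labeled terms, and each redex of a labeled
term has a \emph{degree}. We need only the following two facts.
\begin{enumerate}
  \item[(L1)] The residuals of a redex have the same degree as this redex.
  \item[(L2)] For any finite set $\Delta$ of degrees, the \emph{$\Delta$-reduction}, which
  contracts only redexes with degree in $\Delta$, is confluent and strongly normalizing.
\end{enumerate}

Let $\vz$ be a free variable. A $\beta$-step is \emph{directed at} $\vz$ if its source has
exactly one occurrence of $\vz$, this occurrence is $N_m$ in a subterm
$(\lambda v.P) N_1 \dots N_m$ with $m \geq 1$, and the contracted redex is
$(\lambda v.P) N_1$.

\begin{Proposition} \label{prop:never}
Let $U$ be a $\lambda I$-term from which there is an infinite sequence of $\beta$-steps
directed at $\vz$. Then no $\beta$-reduct of $U$ has a subterm of the form $\vz N$.
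\end{Proposition}

\begin{proof}
Suppose that $U$ reduces to a term $V$ having such a subterm. Label $U$, and let $\Delta$ be
the set of degrees of the redexes contracted in this reduction. By (L2), the infinite
sequence has a first step whose degree is not in $\Delta$. Let $U'$ be the source of this
step. Both $U'$ and $V$ are $\Delta$-reducts of $U$, so they have a common
$\Delta$-reduct~$Z$.

The term $U'$ has the following property: every occurrence of $\vz$ is the last argument of a
subterm $E = (\lambda v.P) N_1 \dots N_m$, $m \geq 1$, in which the degree of
$(\lambda v.P) N_1$ is not in $\Delta$. A redex with degree in $\Delta$ is disjoint from such
a subterm $E$, or lies in $P$ or in some $N_i$, or contains $E$ in its body or in its
argument. In each case, the descendants of $E$ have the same form by (L1). So $Z$ has the
property too, and $\vz$ occurs in $Z$ only as an argument.

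On the other hand, reduction of $\lambda I$-terms discards no argument, so the subterm
$\vz N$ of $V$ has a descendant $\vz N'$ in $Z$. This is a contradiction.
\end{proof}

Read a $\lambda$-term from left to right as a sequence of binders and of occurrences of
variables. If $v$ is free in $P$, the \emph{tail} of $v$ in $P$ is the part of this sequence
following the last occurrence of $v$. A $\lambda$-term is \emph{ordered} if, in each of its
subterms $\lambda v.P$, the variable $v$ is free in $P$ and its tail consists only of
occurrences of variables bound in $P$. In particular, this tail contains no binder. The
$\lambda$-terms $\B$, $\M$, $\Ll$, $\W$, $\Ss$ are ordered. This notion is a relative of the
hereditarily right-maximal terms of~\cite{THB94}, and rightmost occurrences are also central
in~\cite{Ima26}.

\begin{Proposition} \label{prop:ordered}
Every $\beta\eta$-reduct of an ordered $\lambda$-term is ordered.
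\end{Proposition}

\begin{proof}
Let $R$ be the redex contracted in one step. Let $\lambda w.Q$ be an abstraction of the
source other than the one consumed by this step. We examine its descendants.

If $R$ is not inside $Q$, they are copies of $\lambda w.Q$, possibly with a term substituted
for a variable free in $\lambda w.Q$. Such a variable does not occur in the tail of $w$, so
this tail is unchanged.

Suppose that $R$ is inside $Q$. Since $R$ begins with a binder, the last $w$ is not to the
left of $R$. If it is to the right of $R$, its tail is unchanged. If it is inside $R$ and $R$
is an $\eta$-redex, its tail only loses one occurrence. It remains to consider
$R = (\lambda v.P)N$ with the last $w$ inside $R$.
\begin{itemize}
  \item If the last $w$ is in $P$, then $N$ is part of its tail. The new tail is obtained by
  deleting $N$ and replacing each $v$ with a copy of $N$. It still has the required form.
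  \item If the last $w$ is in $N$, note that $v$ occurs in $P$ and that the tail of $v$ in
  $P$ does not contain $w$. So the new last $w$ lies in the copy of $N$ replacing the last
  $v$. Its tail is made of the end of this copy, the tail of $v$ in $P$, and the part of $Q$
  to the right of $R$. All three have the required form. \qedhere
\end{itemize}
\end{proof}

Since $\K$ and $\T$ are normal and not ordered, none of our four systems can define them,
even up to $\beta\eta$-conversion.

\begin{Proposition} \label{prop:diverges}
If $H$ diverges, then $H P_1 \B \neq_{\beta\eta} H P_2 \B$.
\end{Proposition}

\begin{proof}
Let $U := H\vp\vy$, and consider a move $H' \mv H''$. If it is a head step, it gives a
nonempty sequence of $\beta$-steps from $H'\vp$ to $H''\vp$ directed at $\vp$, and one from
$H'\vp\vy$ to $H''\vp\vy$ directed at $\vy$. If $H' = \B(\B c)H''$, then
by~\eqref{equ:marker}, three steps directed at $\vp$ lead from $H'\vp$ to $\B c(H''\vp)$, and
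six steps directed at $\vy$ lead from $H'\vp\vy$ to $c(H''\vp\vy)$. In all cases we can
continue in the subterm $H''\vp$ or $H''\vp\vy$. So Proposition~\ref{prop:never} applies to
$U$, once for $\vp$ and once for $\vy$. Neither variable is applied to an argument in any
$\beta$-reduct of $U$.

Let $N_0$, $N_1$, $N_2$ be the $\beta\eta$-normal forms of $\B$, $P_1$, $P_2$. For
$i \in \{1,2\}$ and a $\lambda$-term $V$, let $V^{(i)}$ be obtained by substituting $N_i$ for
$\vp$ and $N_0$ for $\vy$. If $V$ is a $\beta$-reduct of $U$, then by the previous paragraph
every $\beta$-redex of $V^{(i)}$ comes from one of $V$. For any $V$, every $\eta$-redex of
$V^{(i)}$ comes from one of $V$, because the substituted terms are closed normal
abstractions.

Assume that $U^{(1)} =_{\beta\eta} U^{(2)}$. By the Church--Rosser theorem and the
postponement of $\eta$-steps~\cite[Theorem~3.3.9 and Corollary~15.1.6]{Bar84}, both terms
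reach a common term $Z$ by $\beta$-steps followed by $\eta$-steps. Therefore
\[
  Z = V_1^{(1)} = V_2^{(2)}
\]
for some $\beta\eta$-reducts $V_1$ and $V_2$ of $U$. The $\lambda$-term
$\lambda\vp.\lambda\vy.U$ is ordered, so $\lambda\vp.\lambda\vy.V_i$ is ordered by
Proposition~\ref{prop:ordered}. Thus $\vp$ occurs in $V_i$, and no binder of $V_i$ follows
its last occurrence.

Call \emph{block} an occurrence in $Z$ of a closed subterm having no proper closed subterm.
Distinct blocks are disjoint, so they are ordered from left to right. By
Proposition~\ref{prop:basic}(iii), the substituted copies of $N_0$ and $N_i$ are blocks.
Consider the copy of $N_i$ replacing the last $\vp$ of $V_i$. Any block to its right contains
a binder. This binder belongs to a substituted copy of $N_0$, so the block is this copy.
Hence the rightmost block of $Z$ different from $N_0$ is equal to $N_i$. This holds for
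$i = 1$ and for $i = 2$, which contradicts $N_1 \neq N_2$.
\end{proof}

\begin{Theorem} \label{thm:main}
Let $\D$ be one of $\M$, $\Ll$, $\W$, $\Ss$. On the combinators on $\{\B,\D\}$, each of the
relations $\equiv$, $=_\beta$, and $=_{\beta\eta}$ is $\Sigma^0_1$-complete. More generally,
no relation on these combinators containing $\equiv$ and contained in $=_{\beta\eta}$ is
decidable.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:simulation} to a program whose set of terminating inputs is
$\Sigma^0_1$-complete. By Propositions~\ref{prop:halts} and~\ref{prop:diverges}, a relation
lying between $\equiv$ and $=_{\beta\eta}$ relates $H_x P_1 \B$ to $H_x P_2 \B$ if and only if
the program terminates on $x$. The three relations named in the statement are recursively
enumerable.
\end{proof}

The theorem passes to any CLS in which $\B$ and $\D$ are \emph{definable}, that is, in which
two combinators satisfy their rules with $\Leq$ in place of $\to$. Indeed, replacing $\B$ and
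$\D$ with these combinators preserves $\equiv$ and does not change $\beta\eta$-classes. For
the combinators of Curry, together with $\M$ and $\T$, we obtain a complete answer.

\begin{Theorem} \label{thm:classification}
Let $\G \subseteq \{\B,\C,\I,\K,\M,\T,\W\}$. The word problem of the CLS on $\G$ is
undecidable if and only if $\G$ contains $\B$ and at least one of $\M$ and $\W$.
\end{Theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:main} and the remark above. If $\G$ contains
neither $\M$ nor $\W$, each rewriting decreases the number of leaves, and it is enough to
compare normal forms.

Suppose that $\B \notin \G$, so that each right-hand side has the form
$x_{i_1} x_{i_2} \dots x_{i_r}$, without parentheses. Decidability results for rules without
composition are due to Statman~\cite{Sta00}; we include a short argument. Given combinators
$t$ and $t'$, let $\mathcal{S}$ be the set of their subterms. Let $=_E$ be the congruence
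generated by the finitely many instances of the rules whose variables are replaced with
elements of $\mathcal{S}$.

We claim that if $t \Leq t''$, then $t =_E t''$, and every subterm of $t''$ in argument
position is $=_E$-equivalent to an element of $\mathcal{S}$. This holds for $t'' = t$. If it
holds for $t''$, then the arguments of any redex of $t''$ are equivalent to elements of
$\mathcal{S}$, so this redex is equivalent to its contractum. By the form of the rules, a
subterm in argument position after the step is either a copy of one of $t''$, or is obtained
from one of $t''$ by contracting the redex. The claim follows by induction, and it holds for
$t'$ as well. By confluence, $t \equiv t'$ if and only if $t =_E t'$. This is decidable by
congruence closure~\cite{NO80}.
\end{proof}

\section*{Open questions and future work}
Three questions are left open by these results.

\textbf{(1)} The combinators $H_x$ never have a normal form, so our reduction says nothing
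about problem \textbf{(b)}. Strong normalization is decidable for $\Ss$ alone~\cite{Wal00}.
Is it decidable for $\{\B,\M\}$?

\textbf{(2)} Not every duplicating rule can play the role of $\D$. For the rule
$\X xy \to x(xy)$, an induction on $a$ shows that $ab$ has a normal form whenever $a$ and $b$
are normal combinators on $\{\B,\X\}$. This system therefore has a decidable word problem.
Is there a CLS containing $\B$ that has both an infinite rewrite sequence and a decidable
word problem?

\textbf{(3)} Both sides of our instances depend on the input. Is there a single combinator on
$\{\B,\M\}$ whose $\equiv$-class is undecidable?

\end{document}
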